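# A short proof of the Bárány–Hochman–Rapaport theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bárány, Hochman and Rapaport proved that planar self-affine sets and measures have the expected dimension under the strong open set condition, total irreducibility and non-compactness. We give a short proof that uses no additive combinatorics. We compare the projections of the measure in two random directions. If these projections lose dimension, then they are locally almost periodic, and this forces them to have dimension one.

## 1. Introduction

Let $\Phi=\{\varphi_i\}_{i\in\Lambda}$ be a finite family of invertible affine contractions of $\mathbb R^2$, with linear parts $A_i$ and attractor $X$. Let $p$ be a strictly positive probability vector with entropy $H(p)$, and let $\mu=\sum p_i\,\varphi_i\mu$ be the self-affine measure. Logarithms are to base 2. We use two hypotheses.

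* **(⋆)** The group generated by the matrices $|\det A_i|^{-1/2}A_i$ has non-compact closure and preserves no finite union of lines through the origin.
* **(SOSC)** There is a bounded open set $U$ meeting $X$ such that the sets $\varphi_iU$ are pairwise disjoint subsets of $U$.

Let $0<\chi_1\le\chi_2$ be the absolute values of the Lyapunov exponents of the random product of the $A_i$ with weights $p_i$. The *Lyapunov dimension* is
$$\dim_L\mu=\begin{cases}H(p)/\chi_1&\text{if }H(p)\le\chi_1,\\ 1+(H(p)-\chi_1)/\chi_2&\text{otherwise.}\end{cases}$$
The affinity dimension $\dim_{\rm aff}\Phi$ is recalled in Section 6.

**Theorem 1** ([BHR, Theorems 1.1 and 1.2]). *Assume (⋆) and (SOSC). Then:*

*(a) $\mu$ is exact dimensional and $\dim\mu=\dim_L\mu$;*

*(b) $\dim_HX=\dim_BX=\dim_{\rm aff}\Phi$.*

The main step is a projection theorem. Let $\eta$ be the Furstenberg measure of the transposes, that is, the unique probability measure on $\mathbb{RP}^1$ with $\eta=\sum p_i\,A_i^*\eta$.

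**Theorem 2.** *Assume (⋆). For $\eta$-almost every line, the orthogonal projection of $\mu$ to that line is exact dimensional, of dimension $\min\{1,\dim_H\mu\}$.*

Under exponential separation this is [BHR, Theorem 1.3]. Without separation it is due to Li, Pan and Zhang [LPZ].

### Previous proofs

The proof in [BHR] rests on Hochman's inverse theorem for the entropy of convolutions [Ho]. To apply it, the authors prove entropy porosity of the projections, linearize the action of affine maps, and prove exponential separation of projected cylinders. They conclude with the Ledrappier–Young formula of Bárány and Käenmäki [BK] and an approximation theorem of Morris and Shmerkin [MS]. The extensions to overlapping systems [HR] and to $\mathbb R^3$ [Ra] also use inverse theorems.

The recent proof in [LPZ] works in every dimension and does not use exponential separation. It starts from the Ledrappier–Young theory of fibre measures [Fe], proves that these measures have a spreading property, and applies Wu's entropy increase theorem [Wu]. Wu's method again rests on the inverse theorem. According to [LPZ], this strategy was first carried out by Li, Pan, Tong and Xu for non-linear planar systems.

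### What is new

The statements are known, and the contribution is the proof. It uses no inverse theorem, entropy increase theorem or sumset estimate. It also needs no exponential separation, no fibre measures, and no lower bound on $\dim\eta$. In their place are an identity for the Cauchy kernel (Lemma 4) and a periodicity argument (Lemma 5 and Proposition 8).

We also prove the required forms of the results of [BK] and [MS]. Apart from Birkhoff's theorem and the differentiation theorem for measures, the only external inputs are the classical facts (F) and (D) of Section 2 and Falconer's covering bound.

The idea is as follows. At scales between its width and its length, a cylinder looks like a segment, so its projections in two directions $u,v$ are affine copies of each other. At most such scales, the projection of $\mu$ looks locally like the projection of the cylinder, because the two have the same dimension. Hence the $u$-projection and the $v$-projection of $\mu$ have the same local picture at the images of a typical point. Two nearby points with the same $v$-coordinate therefore give the same local picture of the $u$-projection. If their $u$-coordinates differ, this picture is periodic, and a periodic measure looks one-dimensional from afar.

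Several ideas are borrowed. Playing two directions against each other is also central to [Wu] and [LPZ]. Deriving translation invariance from the equality of two local pictures is familiar from measure rigidity [EK, Li]. Proposition 3 follows the telescoping method of [FH, BK]. Lemma 7 is a version of the uniform entropy dimension of [Ho] and the porosity of [BHR], and is proved on the same principle.

## 2. Notation and classical facts

The singular values of a matrix $A$ are $\|A\|\ge m(A)$. Put $\kappa=\min_i m(A_i)$. For a word $w=i_1\dots i_n$ write $A_w=A_{i_1}\cdots A_{i_n}$, and similarly $\varphi_w$ and $p_w$. Balls are open. We identify each line through the origin with a measurably chosen unit vector in it.

Let $\omega\in\Lambda^{\mathbb N}$ have law $p^{\mathbb N}$, let $\omega|n$ be its prefix of length $n$, and let $\sigma$ be the shift. The point $\xi=\xi(\omega)=\lim\varphi_{\omega|n}(0)$ has law $\mu$. Let $L_n$ be a major axis of $A_{\omega|n}$, meaning a major axis of the image of the unit disc. Then
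$$y-\xi\in\mathbb RL_n+O(m(A_{\omega|n}))\qquad\text{for all }y\in\varphi_{\omega|n}X.\tag{1}$$

**(F) Furstenberg's theorem** [BL, Chapters II and III]. Under (⋆), we have $\chi_1<\chi_2$. Almost surely
$$\|A_{\omega|n}\|=2^{-n\chi_1+o(n)},\qquad m(A_{\omega|n})=2^{-n\chi_2+o(n)},$$
and $L_n$ converges to a line $L$. The law of $L$ has no atoms and is the unique stationary measure on $\mathbb{RP}^1$. The same holds for the transposes, so $\eta$ has no atoms. By uniqueness of $\eta$, the map $T(\omega,u)=(\sigma\omega,A_{\omega_1}^*u)$ is an ergodic measure-preserving transformation for $p^{\mathbb N}\times\eta$ [Vi, Chapter 5].

**(D) Dimension and entropy** [FLR]. Let $\theta$ be a compactly supported probability measure on $\mathbb R^d$. Its Hausdorff dimension $\dim_H\theta$ is the essential infimum of $\liminf_{r\to0}\log\theta(B(x,r))/\log r$. It is *exact dimensional* if the limit exists and is almost everywhere constant. Let $H_j(\theta)$ be its entropy on dyadic cubes of side $2^{-j}$. Then $\liminf H_j(\theta)/j\ge\dim_H\theta$, and $H_j(\theta)/j\to\dim\theta$ if $\theta$ is exact dimensional.

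We assume (⋆) from now on. Let $u$ have law $\eta$ and be independent of $\omega$. Put
$$a=\langle u,\xi\rangle,\qquad \rho_j=|A_{\omega|j}^*u|.$$
Let $\nu_u^j$ be the image of $\varphi_{\omega|j}\mu$ under $\langle u,\cdot\rangle$. This is the conditional law of $a$ given $(u,\omega|j)$, and $\nu_u:=\nu_u^0$ is the projection of $\mu$. Since $\langle u,\varphi_wy\rangle=\langle A_w^*u,y\rangle+\text{const}$,
$$(\nu_u^j,a)\text{ is the image of }(\nu_u,a)\circ T^j\text{ under an affine map of slope }\pm\rho_j.\tag{2}$$

We have $\kappa\le\rho_{j+1}/\rho_j\le\max_i\|A_i\|<1$ and $|\langle u,L_j\rangle|\le\rho_j/\|A_{\omega|j}\|\le1$. Since $\eta$ has no atoms, almost surely $\langle u,L\rangle\neq0$, and hence
$$\rho_j=2^{-j\chi_1+o(j)}.\tag{3}$$

## 3. The Ledrappier–Young formula

**Proposition 3.** *There is $\alpha\in[0,1]$ with $\alpha\chi_1\le H(p)$ such that, almost surely,*
$$-\log\nu_u^j(B(a,2^{-t}))=\alpha(t-j\chi_1)+o(t)\tag{4}$$
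*as $t\to\infty$, uniformly in $0\le j\le t/\chi_1$. In particular, $\nu_u$ has exact dimension $\alpha$ for $\eta$-almost every $u$. Under (SOSC), $\mu$ is exact dimensional and*
$$\dim\mu=\alpha+\frac{H(p)-\alpha\chi_1}{\chi_2}.\tag{5}$$

*Proof.* Define
$$g_r(\omega,u)=\log\frac{\nu_u^1(B(a,r))}{\nu_u(B(a,r))}.$$
Since $\nu_u\ge p_{\omega_1}\nu_u^1$, we have $g_r\le-\log p_{\omega_1}$. By the differentiation theorem, $g_r$ converges almost surely to a function $g$ as $r\to0$.

Consider the union of the open intervals $I$ with $\nu_u^1(I)<2^{-s}\nu_u(I)$. Each compact subset of it has a finite cover by such intervals in which no point is covered more than twice. So the union has $\nu^1_u$-measure at most $2^{1-s}$, and $\mathbb P(\inf_rg_r<-s)\le2^{1-s}$. Thus $\sup_r|g_r|$ is integrable. Set $\alpha=\mathbb Eg/\chi_1$. Then $\alpha\chi_1\le H(p)$.

Let $r=2^{-t}$, and let $J$ be the first integer $\ge t/\chi_1$ with $\rho_J\operatorname{diam}X<r$. Then $\nu_u^J(B(a,r))=1$, and $J=t/\chi_1+o(t)$ by (3). Telescoping and using (2),
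$$-\log\nu_u^j(B(a,r))=\sum_{i=j}^{J-1}g_{r/\rho_i}(T^i(\omega,u)).$$
If each $g_{r/\rho_i}$ is replaced by $g$, Birkhoff's theorem shows that the sum is $\alpha(t-j\chi_1)+o(t)$, uniformly in $j$.

To bound the error in this replacement, fix $\delta>0$. By (3), $r/\rho_i\le\delta$ for all but the last $o(t)$ indices $i<J$. By Birkhoff's theorem for $\sup_r|g_r|$, those last indices contribute $o(t)$. By Birkhoff's theorem again, the others contribute at most $J\,\mathbb E\sup_{r'\le\delta}|g_{r'}-g|+o(t)$. This expectation tends to 0 with $\delta$, which proves (4). The case $j=0$ shows that $\alpha$ is the dimension of a measure on the line, so $0\le\alpha\le1$.

Now assume (SOSC). Since $\mu$ has support $X$, there is $\delta>0$ such that $B(\xi,\delta)\subset U$ with positive probability. Call $n$ *good* if $B(\xi(\sigma^n\omega),\delta)\subset U$. Almost surely the good $n$ have a positive density, so the ratio of consecutive good $n$ tends to 1.

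Put $r_n=\delta\,m(A_{\omega|n})=2^{-n\chi_2+o(n)}$. For good $n$, the ball $B(\xi,r_n)$ lies in $\varphi_{\omega|n}U$. This open set misses $\varphi_wX\subset\varphi_w\overline U$ for every other word $w$ of length $n$. This gives the first inequality in
$$\mu(B(\xi,r_n))\le p_{\omega|n}\,\nu_u^n(B(a,r_n))\le\mu(B(\xi,Cr_n)).$$
The second holds for all large $n$, with $C=C(\omega,u,\delta)$, by (1) and $\langle u,L\rangle\ne0$. By (4) and the law of large numbers, the middle term is $2^{-n(H(p)+\alpha(\chi_2-\chi_1))+o(n)}$. Interpolating between good $n$ gives exact dimensionality and (5). ∎

## 4. Local profiles

For a compactly supported probability measure $\theta$ on $\mathbb R$ and $r\ne0$, define a smoothed version of $\theta(B(x,|r|))$ by
$$M(\theta,x,r)=\int\frac{d\theta(y)}{1+(x-y)^2/r^2}.$$
The *profile* of $\theta$ at the point $x$ and scale $r$ is the function
$$G(\theta,x,r):\ s\mapsto\log M(\theta,x+sr,r)-\log M(\theta,x,r).$$
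If $f$ is affine with slope $\lambda\neq0$, then $G(f\theta,f(x),\lambda r)=G(\theta,x,r)$.

Throughout, $Z,Z'$ are standard Cauchy variables, independent of each other and of everything else. If $y$ has law $\theta$ and $r>0$, then $y+rZ$ has density $M(\theta,\cdot,r)/(\pi r)$. For $r,r'>0$, the sum $rZ+r'Z'$ has the law of $(r+r')Z$.

The next two bounds are elementary for the kernel $1/(1+z^2)$, and they pass to $M$ by integration.

* **(R1)** Moving $x$, or transporting the mass of $\theta$, by a distance at most $z|r|$ changes $\log M$ by at most $\min\{2z,\,1+\log(1+z^2)\}$.
* **(R2)** Replacing $r$ by $cr$ changes $\log M$ by at most $2\bigl|\log|c|\bigr|$.

In particular, profiles are 2-Lipschitz, and replacing $x$ by $x+rZ$ changes $\log M$ by $O(1)$ in $L^1$.

Estimate (4) carries over to $M$:
$$\mathbb E\,\bigl|\log M(\nu_u^j,a,2^{-t})+\alpha(t-j\chi_1)\bigr|=o(t),\quad\text{uniformly in }0\le j\le t/\chi_1.\tag{6}$$
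Indeed, for $r=2^{-t}$,
$$\tfrac12\theta(B(x,r))\le M(\theta,x,r)\le4\sum_{i\ge0}4^{-i}\theta(B(x,2^ir)).$$
By (4), $\nu_u^j(B(a,2^ir))\le2^{-\alpha(t-i-j\chi_1)+o(t)}$ uniformly in $i$ and $j$, the bound being trivial when $t-i<j\chi_1$. Since $\alpha\le1$, summing over $i$ gives the almost sure version of (6). Bounded convergence applies because $\log M(\nu_u^j,a,2^{-t})=O(t)$.

We need two lemmas about general measures. The first says that a likelihood ratio has mean one.

**Lemma 4.** *Let $Q(y,r)=\log M(\theta',y,r)-\log M(\theta,y,r)$, and let $x$ have law $\theta'$. For $0<r<r'$,*
$$\mathbb E\,2^{\,Q(x+rZ+(r'-r)Z',\,r')-Q(x+rZ,\,r)}=1.$$

*Proof.* Let $P_r$ be the density of $rZ$, and put $f_r=\theta*P_r$ and $h_r=\theta'*P_r$. Since $f_r*P_{r'-r}=f_{r'}$, the expectation is
$$\iint h_r(y)\,P_{r'-r}(y'-y)\,\frac{h_{r'}(y')}{f_{r'}(y')}\,\frac{f_r(y)}{h_r(y)}\,dy\,dy'=\int h_{r'}(y')\,dy'=1.\qquad∎$$

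The second says that an almost periodic measure has linear growth.

**Lemma 5.** *Let $r>0$, $R>1$ and $0<\delta\le|y|\le1$. If the profiles $G(\theta,x,r)$ and $G(\theta,x+yr,r)$ differ by at most $\delta/R$ on $[-R,R]$, then*
$$M(\theta,x,Rr)\ge\frac R{16}\,M(\theta,x,r).$$

*Proof.* Write $G=G(\theta,x,r)$. The hypothesis says that $|G(s+y)-G(y)-G(s)|\le\delta/R$ for $|s|\le R$. Hence $|G(jy)-jG(y)|\le1$ for all integers $j$ with $|jy|\le R$, and so $G(jy)+G(-jy)\ge-2$.

Every $s\in[-R,R]$ is within distance 1 of such a point $jy$. Since $G$ is 2-Lipschitz, $G(s)+G(-s)\ge-6$, and therefore $\frac12(2^{G(s)}+2^{G(-s)})\ge\frac18$. Using $P_{Rr}=P_r*P_{(R-1)r}$ and the symmetry of $Z$,
$$\frac{M(\theta,x,Rr)}{M(\theta,x,r)}=R\,\mathbb E\,2^{G((R-1)Z)}\ge\frac R8\,\mathbb P(|Z|\le1)=\frac R{16}.\qquad∎$$

## 5. The projection theorem

Fix $\chi_1<c_1<c_2<\chi_2$. For large $n$, let
$$K=\lfloor c_1n\rfloor,\qquad N=\lfloor c_2n\rfloor,\qquad r=2^{-t},$$
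where $t$ is uniform on $[K,N]$ and independent of $(\omega,u)$. Thus $r$ is a random scale between the typical width and the typical length of the cylinder $\varphi_{\omega|n}X$.

Limits are taken as $n\to\infty$ unless stated otherwise. For random functions depending on $n$, write $G\approx G'$ if $\sup_{|s|\le R}|G(s)-G'(s)|\to0$ in probability for every $R$.

### 5.1. The projection looks like the projection of one cylinder

**Lemma 6.** $G(\nu_u,a,r)\approx G(\nu_u^n,a,r)$.

*Proof.* Define $Q$ as in Lemma 4 with $\theta=\nu_u$ and $\theta'=\nu_u^n$. Put
$$V(z,z')=Q(a+rz+rz',2r)-Q(a+rz,r),\qquad Y=V(Z,Z').$$
Lemma 4, applied conditionally on $(u,t,\omega|n)$, gives $\mathbb E\,2^Y=1$.

Let $F(s)=\mathbb E\,Q(a+2^{-s}Z,2^{-s})$. By (6) and (R1), $F(s)=\alpha\chi_1n+o(n)$ uniformly for $s\in[K-1,N]$. Hence
$$\mathbb EY=\frac1{N-K}\int_K^N\bigl(F(s-1)-F(s)\bigr)\,ds=\frac1{N-K}\Bigl(\int_{K-1}^KF-\int_{N-1}^NF\Bigr)\to0.$$
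Thus $\mathbb E(2^Y-1-Y\ln2)\to0$. The function $2^y-1-y\ln2$ is convex, nonnegative, and vanishes only at 0. So $Y\to0$ in probability.

The random function $V$ is independent of $(Z,Z')$, and by (R1) it is Lipschitz with an absolute constant. Since $(Z,Z')$ lies in any given disc with positive probability, $V(z,z')\to0$ in probability for each fixed $(z,z')$. By the Lipschitz bound again, the convergence is uniform on bounded sets. Finally,
$$V(0,0)-V(s,-s)=Q(a+sr,r)-Q(a,r),$$
which is the difference of the two profiles at $s$. ∎

### 5.2. At most scales the mass grows with exponent $\alpha$

For $R>1$, let $D_R=\log M(\nu_u,a,Rr)-\log M(\nu_u,a,r)$.

**Lemma 7.** *As $R\to\infty$, we have $\limsup_n\mathbb E|D_R-\alpha\log R|=o(\log R)$.*

*Proof.* Fix $R$ and take $n$ large. Implied constants are independent of both. By (6), $F_0(s):=\mathbb E\log M(\nu_u,a,2^{-s})=-\alpha s+o(s)$. Telescoping as in Lemma 6,
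$$\mathbb ED_R=\frac1{N-K}\Bigl(\int_{K-\log R}^KF_0-\int_{N-\log R}^NF_0\Bigr)\to\alpha\log R.$$
It therefore suffices to bound $\mathbb E(\alpha\log R-D_R)_+$.

Let $\tau$ be the first $j$ with $\rho_j\le Rr$, so that $\kappa Rr<\rho_\tau\le Rr$. Given $(u,t)$, this is a stopping time for $\omega$. Hence $\nu_u^\tau$ is the conditional law of $a$ given $(u,t,\omega|\tau)$.

Define $D_R'$ like $D_R$, with $\nu_u^\tau$ in place of $\nu_u$. Apply Lemma 4 conditionally, with $\theta=\nu_u$, $\theta'=\nu_u^\tau$ and $r'=Rr$. Using $y_+\le2^y$, and removing the Cauchy variables by (R1), we get
$$\mathbb E(D_R'-D_R)_+=\mathbb E\bigl(Q(a,Rr)-Q(a,r)\bigr)_+=O(1).$$

Let $e_R(\omega,u)=|\log M(\nu_u,a,1/R)+\alpha\log R|$. By (6), $\mathbb Ee_R=o(\log R)$. By (2), (R2) and $\log M(\nu_u,a,1)=O(1)$,
$$|D_R'-\alpha\log R|\le e_R\circ T^\tau+O(1).$$
We have $\tau\le Cn$ for a constant $C$. For fixed $(\omega,u)$, each value of $\tau$ is taken on a set of $t$ of length at most $\log(1/\kappa)$. Since $T$ preserves the measure,
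$$\mathbb E(e_R\circ T^\tau)\le\frac{\log(1/\kappa)}{N-K}\sum_{j\le Cn}\mathbb E(e_R\circ T^j)=O(\mathbb Ee_R).$$
Together these estimates give $\mathbb E(\alpha\log R-D_R)_+=O(1+\mathbb Ee_R)=o(\log R)$. ∎

### 5.3. Two directions

Let $v$ have law $\eta$ and be independent of $(\omega,u,t)$, and put $b=\langle v,\xi\rangle$. Write $[x]_j$ for the dyadic interval of length $2^{-j}$ containing $x$. Let $k=\lceil t\rceil$ and $\ell=\lfloor\sqrt n\rfloor$.

Given $(u,v,t)$, partition $\Lambda^{\mathbb N}$ into finitely many cells according to the value of
$$(\omega|\ell,\ [b]_N,\ [a]_k).$$
Draw a fresh sample $\tilde\omega$ from $p^{\mathbb N}$ conditioned on the cell containing $\omega$. Then $(\tilde\omega,u,v,t)$ has the same law as $(\omega,u,v,t)$. A tilde marks quantities computed from $\tilde\omega$.

**Proposition 8.** *If $\alpha<1$, then $(\tilde a-a)/r\to0$ in probability.*

*Proof.* Let $\lambda_j=\langle v,L_j\rangle/\langle u,L_j\rangle$. By (F), $\lambda_j$ converges almost surely to a finite nonzero limit. By (1) and $c_2<\chi_2$, almost surely
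$$\langle v,y\rangle-b=\lambda_n\bigl(\langle u,y\rangle-a\bigr)+o(r)\quad\text{uniformly for }y\in\varphi_{\omega|n}X.$$
So, up to transporting mass by $o(r)$, the pair $(\nu_v^n,b)$ is an affine image of $(\nu_u^n,a)$ with slope $\lambda_n$. By (R1),
$$G(\nu_u^n,a,r)\approx G(\nu_v^n,b,\lambda_nr).$$

Lemma 6 holds for $(v,b)$ as well as for $(u,a)$. It also remains true with $r$ replaced by $\lambda_nr$. Indeed, given $(\omega,u,v)$, the laws of $t$ and $t-\log|\lambda_n|$ are at total variation distance at most $\bigl|\log|\lambda_n|\bigr|/(N-K)\to0$, and changing the sign of the scale only reflects both profiles. Applying Lemma 6 to both sides of the last display gives
$$G(\nu_u,a,r)\approx G(\nu_v,b,\lambda_nr).\tag{7}$$
By equality of laws, also
$$G(\nu_u,\tilde a,r)\approx G(\nu_v,\tilde b,\tilde\lambda_nr).\tag{8}$$

Now $|\tilde b-b|/r\le2^{t-N}\to0$ in probability. Also $\tilde\lambda_\ell=\lambda_\ell$, while $\lambda_n/\lambda_\ell$ and $\tilde\lambda_n/\tilde\lambda_\ell$ tend to 1 in probability. So $\tilde\lambda_n/\lambda_n\to1$ in probability. By (R1) and (R2), the right sides of (7) and (8) are related by $\approx$. Therefore
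$$G(\nu_u,a,r)\approx G(\nu_u,\tilde a,r).$$

Since $|\tilde a-a|\le2^{-k}\le r$, Lemma 5 gives, for fixed $\delta>0$ and $R>1$,
$$\limsup_n\mathbb P(|\tilde a-a|\ge\delta r)\le\limsup_n\mathbb P(D_R\ge\log R-4).$$
As $\alpha<1$, Lemma 7 and Markov's inequality show that the right side tends to 0 as $R\to\infty$. ∎

### 5.4. Proof of Theorem 2

Since $\mu(B(\xi,\varepsilon))\le\nu_u(B(a,\varepsilon))$ for all $\varepsilon>0$, we have $\alpha\le\min\{1,\dim_H\mu\}$. So we may assume $\alpha<1$, and we must show that $\dim_H\mu\le\alpha$.

Let $\mathcal G=(u,v,\omega|\ell,[b]_N)$, and consider the conditional Shannon entropies $S_j=H([a]_j\mid\mathcal G)$. They satisfy $0\le S_{j+1}-S_j\le1$. For a fixed integer $q\ge1$,
$$H\bigl([a]_{k+q}\mid\mathcal G,t,[a]_k\bigr)=\frac1{N-K}\sum_{j=K+1}^N(S_{j+q}-S_j)\ge\frac{q\,(S_N-S_K-q)}{N-K}.$$
By conditional independence, the left side is unchanged if we also condition on $\tilde a$. By Proposition 8, with probability $1-o(1)$ the interval $[a]_{k+q}$ is $[\tilde a]_{k+q}$ or one of its two neighbours. In any case it is one of the $2^q$ subintervals of $[a]_k$. So the left side is at most $1+\log3+o(1)$. Since $q$ is arbitrary,
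$$S_N-S_K=o(n).$$

Let $E_j=H([a]_j,[b]_j\mid u,v)$. By the chain rule,
$$E_N-E_K\le H\bigl([b]_N\mid[b]_K,v\bigr)+H(\omega|\ell)+H\bigl([a]_N\mid[a]_K,\mathcal G\bigr).$$
The first term is $\alpha(N-K)+o(n)$, by Proposition 3, (D) and bounded convergence. The second is the entropy $\ell H(p)=o(n)$ of the prefix. The third is $S_N-S_K=o(n)$.

Let $\beta=\limsup E_j/j\le2$. The values of $N=\lfloor c_2n\rfloor$ have bounded gaps, so dividing by $n$ gives
$$c_2\beta\le c_1\beta+\alpha(c_2-c_1),$$
that is, $\beta\le\alpha$. Finally, $u\ne v$ almost surely, so given $(u,v)$ the law of $(a,b)$ is an invertible linear image of $\mu$. By (D) and Fatou's lemma, $\dim_H\mu\le\beta\le\alpha$. ∎

### 5.5. Proof of Theorem 1(a)

If $\alpha=1$, then $H(p)\ge\chi_1$ by Proposition 3, and (5) says that $\dim\mu=\dim_L\mu$.

If $\alpha<1$, then $\dim\mu=\alpha$ by Theorem 2. Now (5) gives $H(p)=\alpha\chi_1<\chi_1$, so $\dim\mu=H(p)/\chi_1=\dim_L\mu$. ∎

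## 6. From measures to sets

The singular value function is $\psi^s(A)=\|A\|^{s_1}|\det A|^{s_2}$, where
$$(s_1,s_2)=\begin{cases}(s,0)&0\le s\le1,\\(2-s,\,s-1)&1\le s\le2,\\(0,\,s/2)&s\ge2.\end{cases}$$
Put $\Sigma_n(s)=\sum_{w\in\Lambda^n}\psi^s(A_w)$. The affinity dimension is the unique zero of the strictly decreasing function $P(s)=\lim\frac1n\log\Sigma_n(s)$. Falconer's covering bound [Fa] states that
$$\dim_HX\le\overline{\dim}_BX\le\dim_{\rm aff}\Phi.$$

*Proof of Theorem 1(b).* Comparing areas in (SOSC) gives $\sum|\det A_i|\le1$, so $\dim_{\rm aff}\Phi\le2$. Fix $0<s<\dim_{\rm aff}\Phi$, so that $P(s)>0$. It suffices to find a measure on $X$ of dimension at least $s$.

*Step 1: iterates.* Each system $\Phi^j=\{\varphi_w\}_{w\in\Lambda^j}$ has attractor $X$ and satisfies (SOSC). It also satisfies (⋆). Its normalized group is unbounded because $\chi_1<\chi_2$. If it preserved a finite set $\mathcal F$ of lines, then every $A_i$ would preserve the finite set $\bigcup_{0\le|w|<j}A_w\mathcal F$.

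By Theorem 1(a) and the definition of $\dim_L$, it is therefore enough to find strictly positive weights on some $\Lambda^j$ whose entropy $H'$ and exponents $\chi_1',\chi_2'$ satisfy
$$H'-s_1\chi_1'-s_2(\chi_1'+\chi_2')\ge0.\tag{9}$$

*Step 2: a random connecting word.* Given $\varepsilon>0$, we claim that there are $\ell\in\mathbb N$ and $\delta\in(0,1)$ such that the random word $c=\omega|\ell$ satisfies
$$\mathbb P\bigl(|\langle e,A_ce'\rangle|<\delta\bigr)\le\varepsilon\quad\text{for all unit vectors }e,e'.\tag{10}$$
Let $L_\ell'$ be the major axis of $A_c^*$. The singular value decomposition gives
$$|\langle e,A_ce'\rangle|\ge\|A_c\|\,|\langle e,L_\ell\rangle|\,|\langle e',L_\ell'\rangle|-m(A_c).$$
By (F), for the matrices and for their transposes, $L_\ell$ and $L_\ell'$ converge in law to measures without atoms. Such convergence is uniform over arcs of $\mathbb{RP}^1$. So there is $\gamma\in(0,1)$ such that, for all large $\ell$ and all $e,e'$, both inner products on the right have modulus at least $\gamma$ with probability at least $1-\varepsilon/2$. For large $\ell$ we also have $m(A_c)\le\gamma^2\|A_c\|/2$ with probability at least $1-\varepsilon/2$. This gives (10) with $\delta=\gamma^2\kappa^\ell/2$.

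*Step 3: the weights.* Choose $w\in\Lambda^n$ with probability $\psi^s(A_w)/\Sigma_n(s)$, independently of $c$. The law of the word $wc$ gives strictly positive weights on $\Lambda^{n+\ell}$. Their entropy is at least that of $w$, so
$$H'\ge\log\Sigma_n(s)-\mathbb E\log\psi^s(A_w).$$
Also
$$-(\chi_1'+\chi_2')=\mathbb E\log|\det A_{wc}|\ge\mathbb E\log|\det A_w|-2\ell\log(1/\kappa).$$

Let $e_w$ be the major axis of $A_w^*$. For every unit vector $e'$ we have both
$$|A_{wc}e'|\ge\|A_w\|\,|\langle e_w,A_ce'\rangle|\qquad\text{and}\qquad|A_{wc}e'|\ge\kappa^{n+\ell}\|A_w\|.$$
So (10) gives
$$\mathbb E\log|A_{wc}e'|\ge\mathbb E\log\|A_w\|+\log\delta-\varepsilon(n+\ell)\log(1/\kappa).$$
This bound is uniform in $e'$. Applying it in turn to each factor of a product of independent copies of $A_{wc}$ shows that its right side is also a lower bound for $-\chi_1'$.

Since $s_1,s_2\in[0,1]$, these three estimates show that the left side of (9) is at least
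$$\log\Sigma_n(s)-\varepsilon n\log(1/\kappa)-O_\varepsilon(1).$$
Choose $\varepsilon<P(s)/\log(1/\kappa)$ and then $n$ large. The last expression is then positive, so (9) holds. ∎
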